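\documentclass[prx,twocolumn,notitlepage,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\providecommand{\ket}[1]{|#1\rangle}
\providecommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Color code error suppression at full distance in the presence of leakage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Triangular color codes of distance $d=3,5,7$ were recently operated below threshold on a trapped-ion processor, with leakage making up about $40\%$ of the error budget. We show that the SWAP-superdense circuit of that experiment, in the standard superdense layout, falls short of the ideal scaling $p^{(d+1)/2}$ once leakage is counted. Only $(d+1)/2$ leaked ions are needed for an undetected logical error, which limits the exponent to $\lceil(d+1)/4\rceil$. We then give a circuit that attains the full exponent. It teleports the code into flagged cat states, one color at a time, and has constant depth, no postselection and $20$ CNOTs per hexagon. We prove that its fault distance is exactly $d$ when an unheralded leak of any duration counts as one fault, and that it has a threshold. Both results cover memory and transversal Clifford circuits at every odd $d$. Correcting any three faults takes $80$ qubits and $327$ CNOTs per round, where SWAP-superdense needs at least $253$ and $684$. With qubit reuse, a distance-$9$ memory and distance-$7$ two-qubit benchmarking each fit in $98$ qubits. All results are analytic; we report no experiment or simulation.
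\end{abstract}
\maketitle

A code of distance $d$ can at best make the logical failure probability scale as $p^{(d+1)/2}$ in the physical fault rate $p$. Reaching this exponent requires a circuit in which no $d-1$ faults can change the logical state unnoticed. Lavasani \emph{et al.}~\cite{lavasani} ran triangular color codes on the $98$-qubit Helios processor and measured a suppression factor $\Lambda\approx12$ per distance step. They attribute $41\%$ of $1/\Lambda$ to leakage out of the qubit space. Their SWAP-superdense circuit resets every ion periodically, and each application of their optical repump returns about $85\%$ of the leaked population. Both measures shorten a leak, but a single leak can still last through two gates and damage two data qubits.

Here we show that such events halve the exponent, and we construct a circuit that restores it. At $d=7$ the failure probability improves from order $p^2$, at best, to order $p^4$. The new circuit uses $20$ CNOTs per hexagon and round instead of $12$. For the same number of correctable faults, however, it asymptotically needs at least $2.4$ times fewer CNOTs per round and $3.6$ times fewer qubits (Table~\ref{tab:cost}). The improvement is in the proven order of error suppression. We do not claim a lower logical error rate at the present noise level of Helios.

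\noindent\textbf{Triangular Color Code:}
Write $d=2m+1\ge3$ and consider the nonnegative integer triples $(a,b,c)$ with sum $3m$. Those congruent modulo $3$ to $(2,0,1)$, $(1,2,0)$ and $(0,1,2)$ are the centers of the red, green and blue faces. The other $n=(3d^2+1)/4$ triples are the \emph{sites} that hold the data. A face consists of the four or six sites that differ from its center by a permutation of $(1,-1,0)$. Each color has $(d^2-1)/8$ disjoint faces, which cover all sites except the $d$ on one side of the triangle.

We identify sets of sites with binary vectors. Each face $f$ carries stabilizers $X_f$ and $Z_f$, and any two faces have even overlap. Call a vector \emph{logical} if it has odd weight and even overlap with every face. Every logical vector has weight at least $d$, and each side of the triangle is one. The logical $H$, $S$ and CNOT gates are transversal, and up to Pauli operators they act in the same way at every site~\cite{bombin,kubica}.

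\noindent\textbf{Leakage Model:}
The \emph{life} of an ion runs from a reset to its next measurement. A \emph{location} is a CNOT or a life, and each faulty location counts as one fault.

A faulty CNOT is followed by an arbitrary error on its two qubits. During a faulty life the ion evolves arbitrarily. It may leave and re-enter the qubit space any number of times, and its reported outcome is arbitrary. Each of its CNOTs with a healthy partner may be replaced by any operation whose Kraus operators commute with the partner's $Z$, if the partner is the control, or with its $X$, if it is the target.

This restriction describes a M{\o}lmer--S{\o}rensen gate with a leaked ion, which leaves the partner with an error along its own gate axis~\cite{brownbrown,kang}. The Supplementary Material removes the restriction at a higher gate cost. Faulty lives also cover imperfect repumping and all preparation, idle, single-qubit gate and measurement errors. Two leaked ions count as two faults.

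\noindent\textbf{Leakage Reduction:}
A round of our \emph{cat-teleportation} circuit has three steps. Their (old, new) colors are (blue, red), (red, green) and (green, blue). In each face, number the sites $1,\dots,w$ and call $\rho=w/2$ the root. The \emph{parent} of $i\ne\rho$ is whichever of $i\pm1$ is closer to $\rho$. A step moves the data from the old ions to fresh ones, as follows.

\begin{enumerate}
\item \emph{Birth.} For each face of the new color, take a fresh ion per site and a flag ion $F$. Prepare the root in $\ket+$ and the rest in $\ket0$. Apply CNOTs, in order along each chain,
\begin{gather*}
\rho\to\rho+1\to\dots\to w\to F,\\
\rho\to\rho-1\to\dots\to1\to F,
\end{gather*}
where arrows point from control to target. Measure $F$ in the $Z$ basis to get a \emph{flag bit}. A site in no face of this color gets a fresh ion in $\ket0$.

\item \emph{Transfer.} At every site, apply a CNOT from the old ion to the new one.

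\item \emph{Readout.} For each face $g$ of the old color, take a flag ion $F$ in $\ket+$ and apply to the old ions
\[
F\to w\to\dots\to\rho,\qquad F\to1\to\dots\to\rho .
\]
Measure the root in the $Z$ basis, with outcome $z_g$. Measure the others in the $X$ basis, with outcomes $o_i$ and $o_F$. Working modulo $2$, put $\mu_\rho=0$ and $\mu_i=\mu_{\mathrm{parent}(i)}+o_i$. The flag bit is $o_F+\mu_1+\mu_w$. An old ion in no face of this color is measured in the $X$ basis, with outcome $\mu_i$.

\item \emph{Frame update.} Apply $Z^\mu$ to the new ions. For each face $f$ of the new color, record $x_f=f\cdot\mu$.
\end{enumerate}

The frame update is done in software, so we treat it as an error-free gate. Flag bits go to the decoder, and nothing is discarded. The gates of a birth or a readout join the ions $1,\dots,w,F$ in a cycle, which we call a \emph{ring}.

\begin{lemma}\label{lem:step}
Without faults, all flag bits vanish. A step measures $X_f$ on the faces of the new color and $Z_g$ on those of the old color, with outcomes $x_f$ and $z_g$.
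\end{lemma}

\begin{proof}
We omit normalizations. Birth prepares $\prod_f(1+X_f)\ket{0^n}$ with zero flags. The transfer therefore maps a basis state $\ket y$ of the old ions to $\ket y\otimes\prod_f(1+X_f)\ket y$.

Propagating the readout measurements backward shows that $z_g$, $o_i$ and $o_F$ are the values of $Z_g$, $X_iX_{\mathrm{parent}(i)}$ and $X_1X_w$. Hence the flag bit vanishes. The old ions are projected on $\sum_y(-1)^{\mu\cdot y}\ket y$, summed over the $y$ with $g\cdot y=z_g$ for all $g$. Including the frame update, the data undergo
\begin{multline*}
Z^\mu\prod_f(1+X_f)\,Z^\mu\prod_g\bigl(1+(-1)^{z_g}Z_g\bigr)\\
=\prod_f\bigl(1+(-1)^{x_f}X_f\bigr)\prod_g\bigl(1+(-1)^{z_g}Z_g\bigr),
\end{multline*}
which is the stated measurement.
\end{proof}

A round thus measures every generator once. A ring has $w+1$ gates, there are $(n-1)/2$ faces, and their weights sum to $3(n-d)$. The number of CNOTs per round is
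\begin{equation}
3n+6(n-d)+(n-1)=10n-6d-1 ,
\end{equation}
or $20$ per hexagon in the bulk. A ring has CNOT depth at most $5$, so a round has depth at most $33$. Resetting the birth flags for use in the readout gives $2n+(d^2-1)/8$ qubits in total.

The ingredients are Shor's verified cat states~\cite{shor}, the ancilla decoding of DiVincenzo and Aliferis~\cite{da}, and one-bit teleportation~\cite{zlc}. Error correction by teleportation is due to Knill~\cite{knill}, and two-qubit cat states were used against leakage in the surface code in Ref.~\cite{bnb}. In our arrangement a single CNOT per site serves an $X$ check, serves a $Z$ check and replaces the ion. Every ion other than a flag also stays with one site for its whole life.

\noindent\textbf{Logical Circuit Setup:}
An \emph{experiment} starts with $k$ blocks in $\ket{0^n}$ and runs $r\ge1$ rounds on each. Up to $D$ layers of transversal gates may be placed before, between and after the rounds. Their logical product is the identity. All sites are finally measured in the $Z$ basis. The \emph{logical outcome} of a block is the parity of its $n$ bits, which is ideally zero. This covers memory in all six Pauli eigenstates and Clifford randomized benchmarking, the two tasks of Ref.~\cite{lavasani}.

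\noindent\textbf{Decoding:}
Let $\sigma_t(f)\in\mathbb F_2^{2k}$ list the bits $x_f,z_f$ of all blocks in round $t$. The transversal gates after round $t$ act on these stabilizer values by an invertible matrix $M_t$, with $M_r\cdots M_0=I$. The \emph{detectors}, all ideally zero, are
\begin{itemize}
\item the flag bits;
\item the $Z$ components of $M_0^{-1}\sigma_1(f)$;
\item the components of $\sigma_{t+1}(f)+M_t\sigma_t(f)$, for $1\le t<r$;
\item the $Z$ components of $M_r\sigma_r(f)$, each added to the parity on $f$ of the final bits of its block.
\end{itemize}
If all of them vanish, then every final face parity is even, because $M_r\cdots M_1=M_0^{-1}$.

A \emph{pattern} on a set of locations inserts Pauli errors after its CNOTs and at any number of points along its lives. The detectors and logical outcomes that a pattern flips depend linearly on it. The \emph{fault distance} is the least number of locations carrying a pattern that flips a logical outcome and no detector.

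Our decoder finds a smallest set of locations carrying a pattern with the observed detectors, and undoes that pattern's logical flips. If the readout can report leakage, the decoder may \emph{mark} the reported lives and include them at no cost. An arbitrary bit is recorded for such an outcome.

\begin{table}[t]
\caption{\textbf{Cost of correcting any $t$ faults, leakage included.} The SWAP-superdense entries are lower bounds: Theorem~\ref{thm:sd} forces $d\ge4t+1$, and that circuit has $2n-1$ qubits and at least $6(n-d)$ CNOTs per round. Qubit counts refer to the constant-depth schedules.}
\label{tab:cost}
\begin{tabular}{c ccc ccc}
\toprule
&\multicolumn{3}{c}{SWAP-superdense}&\multicolumn{3}{c}{Cat teleportation}\\
\cmidrule(lr){2-4}\cmidrule(lr){5-7}
$t$&$d$&qubits&CNOTs&$d$&qubits&CNOTs\\
\midrule
1&5&37&84&3&15&51\\
2&9&121&312&5&41&159\\
3&13&253&684&7&80&327\\
4&17&433&1200&9&132&555\\
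\bottomrule
\end{tabular}
\end{table}

\noindent\textbf{Distance Scaling Results:}
The three theorems below are proved in Methods.

\begin{theorem}\label{thm:dist}
For every odd $d\ge3$, every cat-teleportation experiment has fault distance exactly $d$. Decoding succeeds whenever $h$ lives are marked and $t$ other locations are faulty, with $2t+h<d$.
\end{theorem}

In particular, any $(d-1)/2$ faults are corrected without leakage detection or repumping. Distance alone does not show that a long circuit is protected, so we also prove a threshold.

\begin{theorem}\label{thm:thr}
There is a $p_0>0$, depending only on $D$, with the following property. Let the set of faulty locations be random, with any $s$ given locations all faulty with probability at most $p^s$. If $p\le p_0/2$, a cat-teleportation experiment decoded without marks fails with probability
\begin{equation}
P_L\le4N\,(p/p_0)^{(d+1)/2}.
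\end{equation}
Here $N$ is the number of locations, which is $O(krd^2)$ for fixed $D$.
\end{theorem}

For comparison, recall the superdense circuit~\cite{gj}. Each face has two syndrome ions, prepared in a Bell pair. Each ion meets three corners of the hexagon with CNOTs in one direction, and then meets them again with CNOTs in the other. In the \emph{standard layout} these three corners are consecutive. Within a round, all faces use the same assignment and gate order, with absent corners dropped. The order may change between rounds. SWAP-superdense~\cite{lavasani}, like the related circuit of Ref.~\cite{yoshida}, merges the third and fourth data gates of each ion and keeps the first two.

\begin{theorem}\label{thm:sd}
In the standard layout, with any gate order, a superdense or SWAP-superdense memory has fault distance at most $(d+1)/2$. There is independent noise of strength $p$ under which every decoder fails with probability $\Omega(p^{\lceil(d+1)/4\rceil})$ as $p\to0$.
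\end{theorem}

The bound applies to at least two of the three memory bases. The proof covers every other layout common to all faces, with one exceptional type for which it gives the bound $d-\lfloor(d-1)/4\rfloor$. The error it uses does occur physically: it arises when a syndrome ion leaks, misses two gates and is repumped (see Supplementary Material).

\noindent\textbf{Error Analysis:}
A leaked superdense ion can place errors on two sites without disturbing any outcome of its face. In a ring, the same attempt is detected. Deleting one ion from a cycle leaves the others connected, so the healthy ions must agree unless the flag fires. One undetected fault therefore damages one site. Two faults in a ring can damage three sites, but such an error has odd overlap with its own face. Another fault must cancel that syndrome, and Lemma~\ref{lem:weight} shows that this uses up the gain.

\noindent\textbf{Clifford Randomized Benchmarking:}
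Birth rings spread $X$ errors and readout rings spread $Z$ errors. A logical $H$ or $S$ mixes the two types, so both rings of one leaked ion can contribute to the same logical error. This is why the old color of each step is the new color of the previous one. The ions born together on a face are read out together on that face, and the effects of both rings stay inside it under any transversal circuit.

The same gates can also be scheduled face by face, using only $kn+2d+1$ qubits (see Supplementary Material). Two blocks at $d=7$ then need $89$ qubits, and one block at $d=9$ needs $80$. The latter corrects any four faults. By Theorem~\ref{thm:sd}, a SWAP-superdense block that corrects any three has at least $127$ data qubits, so it cannot fit on Helios even with ancilla reuse.

\noindent\textbf{Discussion:}
For faults within the qubit space, flag circuits are known to preserve the distance of the hexagonal color code~\cite{ckyz,tl}. There is numerical evidence that superdense circuits do so on the hexagonal~\cite{lacroix} and square-octagon~\cite{shutty} lattices. The single-ancilla schedule of Ref.~\cite{kf} reaches $d-\lfloor(d+3)/6\rfloor$ in the cases checked. These results do not count leakage, and the proof of Theorem~\ref{thm:sd} bounds the last circuit by $(d+1)/2$ as well.

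Distance loss from leakage is well known for the surface code~\cite{bcb}. Recent surface code circuits achieve full distance against loss that is detected at readout~\cite{liu,bi}. The general remedy of Aliferis and Terhal~\cite{at} inserts leakage reduction units between gates, and teleporting both qubits after every CNOT roughly triples the gate count. Steane-style teleportation also removes leakage and has been run on Helios for $d\le5$~\cite{magic}, using encoded ancillas prepared by repeat-until-success. To our knowledge, apart from such general constructions, no color code circuit had been shown to keep full distance under unheralded leakage.

Our circuit has costs that the exponent does not show. At equal $d$ it makes about four times as many measurements as SWAP-superdense, and its CNOT depth is up to $33$ rather than $7$. Repumping also makes the coefficient in Theorem~\ref{thm:sd} small. The error rate at which the two circuits cross over must be found by simulation or experiment. Our $p_0$ is far too small to say anything about present hardware, and we make no claim about the running time of exact minimum-weight decoding.

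\section*{Methods}

\subsection{Reduction to Pauli errors}

The next lemma is the usual expansion of errors in Pauli operators, in a form close to the Pauli envelope of Ref.~\cite{liu}.

\begin{lemma}\label{lem:pauli}
Any measurement record that can occur when a set $A$ of locations is faulty can also occur under some pattern on $A$.
\end{lemma}

\begin{proof}
Fix the record and a Kraus branch in which it has nonzero amplitude. Collect the faulty ions and any environment in one register. Expand the error of each faulty CNOT in Pauli operators on its healthy qubits. Any other operation coupling the register to a healthy ion commutes with a Pauli $P$ of that ion, so it equals $K_0\otimes I+K_1\otimes P$. The amplitude is therefore a linear combination of amplitudes of circuits on the healthy ions alone, in which each gate with a faulty partner is replaced by $I$ or $P$.

The ideal CNOT is $\sum_{j=0}^1\ket j\bra j\otimes P^j$, where $\ket j$ is the $Z$ or $X$ basis of the faulty ion. We can select either term by inserting rank-one operators on the faulty wire before and after the gate. A gate between two faulty ions is reduced to a nonzero scalar in the same way. One more rank-one operator produces the reported outcome. Each of the circuits above is thus a nonzero multiple of the ideal circuit with operators inserted on $A$. Expand these in Paulis. Since the total amplitude is nonzero, so is that of some pattern.
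\end{proof}

\subsection{Errors from one face}

A \emph{cell} consists of a birth ring on a face and the readout ring on that face in the next step. Its locations are the CNOTs of both rings and the lives of their ions. Cells at the start or end of the experiment have only one ring. The locations outside cells are transfer CNOTs, transversal CNOTs and the lives of ions in no ring. Each of those belongs to one site. A site always means a position in the triangle, regardless of the block.

\begin{lemma}\label{lem:cell}
A pattern acts as flips of syndrome and flag bits, together with Pauli errors on the data outside the steps. These data errors can be chosen so that:
\begin{enumerate}
\item[(i)] a location outside the cells flips no flag bit, and its data errors lie on its site;
\item[(ii)] the locations of a cell flip no flag bit of another cell, and their data errors lie in its face;
\item[(iii)] if the pattern uses only one location of a cell and flips none of that cell's flag bits, then the data errors from this location lie on one site.
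\end{enumerate}
\end{lemma}

\begin{proof}
Within a step, $X$ and $Z$ errors propagate separately.

\emph{Readout.} In a readout on $g$, $X$ errors can only flip $z_g$. The $Z$ errors can flip the ring's flag bit and change $\mu$ by some $e\subseteq g$. This changes some bits $x_f$ and leaves the data error $Z^e$. We may replace $e$ by $e+g$, because $Z_g$ has just been measured.

An error $Z_i$ that arrives before the ring's gates flips exactly the two measured products containing $X_i$. It leaves the flag bit unchanged and gives $e=\{i\}$ modulo $g$. For an old ion in no ring, $Z_i$ also gives $e=\{i\}$, and $X_i$ has no effect.

\emph{Birth.} Errors in a birth on $f$ can flip its flag bit and leave $X^eZ^{e'}$ on the new ions, with $e,e'\subseteq f$. The transfer leaves $X^e$ unchanged, so it becomes a data error. We may replace $e$ by $e+f$, because $X_f$ stabilizes the cat state.

The transfer copies each factor $Z_i$ of $Z^{e'}$ to the old ion. As shown above, this produces a second data error $Z_i$, which cancels the first. So $Z^{e'}$ only flips syndrome bits. A new ion in no ring behaves in the same way.

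All other errors on a life are already data errors on its site. A faulty transfer gives a data error and an error arriving before the readout, both on its site. This proves (i) and (ii).

For (iii), first let the location be the life of an ion $v$. Its data errors outside the rings lie on its own site. We show that in each ring $e$ is constant on the sites other than $v$.

In a birth, a healthy site ion can acquire an $X$ error only from its parent, and does so before acting as a control. So $e_i=e_j$ for a healthy child $i$ with healthy parent $j$. If $1$, $w$ and $F$ are healthy, the flag bit changes by $e_1+e_w$, which must be zero.

In a readout, a healthy site ion can acquire a $Z$ error only in the gate with its parent, which follows the gate in which it is the target. A healthy root acquires none. If a child $i$ and its parent $j$ are healthy, then $o_i$ is not flipped and $e_i=e_j$. If $1$, $w$ and $F$ are healthy, then $o_F$ is not flipped, and the flag bit again forces $e_1=e_w$.

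The ring with $v$ deleted is a path, and these equalities connect all of its sites. After adding the face if necessary, we get $e\subseteq\{v\}$. If $v$ is a flag, we get $e=0$.

Finally, let the location be a CNOT of a ring. In a birth only its $X$ part affects the data or the flag. That part acts on at most one ion, or is $X\otimes X$, which equals $X$ on the control before the gate. In a readout only the $Z$ part matters, and $Z\otimes Z$ equals $Z$ on the target before the gate. Both cases reduce to errors on a single life.
\end{proof}

\subsection{Fault distance}

The following lemma is the reason one flag suffices for the hexagonal color code under Pauli noise. It is essentially due to Refs.~\cite{ckyz,tl}, and we give a short proof of the form we need.

\begin{lemma}\label{lem:weight}
Suppose a logical vector is a sum of $u$ unit vectors and $v$ vectors that each lie within a face. Then $u+2v\ge d$.
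\end{lemma}

\begin{proof}
Adding a face to a logical vector keeps it logical. We may thus assume that each face term has weight at most three. Splitting those of weight at most two into unit vectors does not increase $u+2v$. Now all face terms are triples, and we use induction on $v$. The case $v=0$ is the code distance.

Let $\tau$ be a triple in a face $f$. It has odd overlap with $f$, so some other term does too. Suppose that term is a unit vector. Its sum with $\tau$ is an even subset of $f$, which has weight at most two after adding $f$ if necessary. Replacing both terms by at most two unit vectors lowers $u+2v$ by at least one.

If the other term is a triple, first split it into three unit vectors, which raises $u+2v$ by one. One of them lies in $f$, and we proceed as before. In both cases $v$ falls and $u+2v$ does not rise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
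Take a pattern on $s$ locations that flips no detector but flips the logical outcome of some block. Replace it by the data errors of Lemma~\ref{lem:cell}. By Lemma~\ref{lem:step} these errors pass unchanged through later steps, and transversal gates keep them on their sites. Let $y$ be the set of final bits that they flip in that block. It has odd weight, and its face parities vanish because the detectors do. So $y$ is logical.

No flag bit is flipped. By Lemma~\ref{lem:cell}, each location outside the cells, and each location alone in its cell, contributes at most one unit vector to $y$. Each cell with two or more of the locations contributes a vector within its face. Lemma~\ref{lem:weight} gives $s\ge d$. Flipping the final measurements along one side of the triangle achieves $s=d$.

For the decoding claim, Lemma~\ref{lem:pauli} gives a pattern on the marked and faulty locations that explains the record. The decoder's pattern then uses at most $t$ unmarked locations. The sum of the two flips no detector and lies on at most $2t+h<d$ locations, so it flips no logical outcome.
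\end{proof}

\subsection{Threshold}

\begin{proof}[Proof of Theorem~\ref{thm:thr}]
We use the cluster argument of Refs.~\cite{kp,gottesman}. Join two locations if patterns on them can flip a common detector. A location causes data errors within one face and misreports only nearby bits in two consecutive steps. A data error flips no detector comparing two rounds that both follow it. Between consecutive rounds it spreads to at most $2^D$ blocks. A location can therefore flip only detectors that are nearby in position and time and belong to a bounded number of blocks. Likewise, each detector involves a bounded number of locations. The graph has degree at most some $\Delta$ depending only on $D$.

Let $A$ be the faulty set and $E$ a pattern on it that explains the record. Let $\hat A$ and $\hat E$ be the decoder's choices. Distinct connected components $K$ of $A\cup\hat A$ affect disjoint sets of detectors, so $E|_K$ and $\hat E|_K$ flip the same ones. Minimality gives $|\hat A\cap K|\le|A\cap K|$, since the decoder could have used $E|_K$ on $K$. Hence at least half of each component is faulty.

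If decoding fails, then $(E+\hat E)|_K$ flips a logical outcome for some $K$. Theorem~\ref{thm:dist} gives $|K|\ge d$.

A connected set of size $s$ is traced by a walk of length $2(s-1)$ around a spanning tree, so there are at most $N\Delta^{2s}$ such sets. Each is at least half faulty with probability at most $2^sp^{\lceil s/2\rceil}$. With $p_0=(2\Delta^2)^{-2}$,
\[
P_L\le N\sum_{s\ge d}(p/p_0)^{\lceil s/2\rceil}
=2N\sum_{j\ge(d+1)/2}(p/p_0)^j .
\]
For $p\le p_0/2$ this is at most $4N(p/p_0)^{(d+1)/2}$.
\end{proof}

\subsection{Distance loss in superdense circuits}

\begin{proof}[Proof of Theorem~\ref{thm:sd}]
Fix a round. Suppose the data are the controls in its first half; otherwise exchange $X$ and $Z$. Insert $Z$ on a syndrome ion just before its first data gate and again just after its second. The first error propagates to $Z$ on the ion and on both data qubits, and the second cancels the factor on the ion. The remaining $Z\otimes Z$ commutes back to the start of the round. One faulty life thus produces a data error on this pair of corners and nothing else.

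It suffices to write a logical vector as $m$ such pairs and one more site. A pair of corners is a long diagonal, an edge or a short chord of the hexagon. Cyclic permutations of $(a,b,c)$ preserve the code, so we may fix the direction of the pair.

\emph{Long diagonal, parallel to the side $c=0$.} This side consists of the corner $(3m,0,0)$ and the diagonals of the $m$ faces centered on it.

\emph{Edge, parallel to the side $c=0$.} Add those $m$ faces to the side. The result consists of the same corner and the $m$ edges with $c=1$ and $a\in\{3j,3j+1\}$, for $0\le j<m$. Each edge belongs to one face centered at $c=0$ and one centered at $c=2$. It occupies opposite positions in the two, so it is the available pair in one of them.

\emph{Both short chords parallel to $(2,-1,-1)$.} Start at the red center $R_0=(3m-1,0,1)$. Let $R_{j+1}-R_j$ be $(-3,3,0)$ for even $j$ and $(-3,0,3)$ for odd $j$. Define
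\begin{align*}
P_j&=R_j+(1,0,-1),&Q_j&=R_j+(-1,1,0)&&(j\text{ even}),\\
P_j&=R_j+(1,-1,0),&Q_j&=R_j+(-1,0,1)&&(j\text{ odd}).
\end{align*}
Take the chords $\{P_j,Q_j\}$ for $0\le j<m$, and the site $P_m$. Since $P_m$ has $a=0$, it lies in no red face, so all red overlaps are even. The corner $P_0$ lies in no green or blue face. The sites $Q_j$ and $P_{j+1}$ are adjacent and do not share a red face, so they lie in the same green and blue faces. All overlaps are thus even, and the weight is $2m+1$. The vector is logical.

In the standard layout, either one of the two ions has an edge as its pair, or their pairs are parallel short chords. In each case $m+1=(d+1)/2$ faulty lives apply a logical $Z$ at the start of the round. This flips no detector, and it flips the outcome of $X$- and $Y$-basis memories.

Let these $m+1$ errors occur independently with probability $p\le1/2$. A subset of size $\lfloor(m+1)/2\rfloor$ and its complement give the same detectors but opposite logical flips. Any decoder therefore fails with probability at least $p^{\lceil(d+1)/4\rceil}(1-p)^{\lfloor(d+1)/4\rfloor}$.
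\end{proof}

The only layouts missed by the three cases are those whose two pairs are crossing short chords. There, every other chord of the third construction is still available, which saves at least $\lfloor m/2\rfloor$ faults. The first case also applies whenever one ancilla collects a whole face and the $X$ and $Z$ checks are measured in separate phases, as in Ref.~\cite{kf}. Such an ancilla can place $Z$ on any subset of its face.

\clearpage
\appendix
\onecolumngrid
\begin{center}
\Large\bfseries Supplementary Material
\end{center}

\section{A Schedule with $2d+1$ Spare Qubits}

By cyclic symmetry it suffices to treat the step with old color red and new color green. Label the faces by their centers
\[
R(i,j,l)=(2,0,1)+3(i,j,l),\qquad G(i,j,l)=(1,2,0)+3(i,j,l),\qquad i+j+l=m-1 .
\]
The face $R(i,j,l)$ shares two sites with $G(i,j,l)$. If $j\ge1$, it also shares two with each of $G(i+1,j-1,l)$ and $G(i,j-1,l+1)$. If $j=0$, its other two sites lie in no green face.

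Process the green faces in order of increasing $j$. For $G(i,j,l)$, run its birth and its transfers, and at once measure any of its old ions that lie in no red face. If $j=0$, also transfer the two remaining sites of $R(i,j,l)$. All sites of $R(i,j,l)$ have now been transferred, so read it out. The corner that lies in neither color is moved separately.

Call an old ion \emph{waiting} if it has been transferred but not yet measured. Between faces with $j=0$, the waiting ions belong to the $m-1$ red faces with $j=1$, with at most four in each. Processing a later face releases four waiting ions and adds at most four. At most $4(m-1)$ ions are therefore waiting between faces. A birth or a readout involves at most seven more, so $4m+3=2d+1$ spare qubits suffice. Several blocks can share them in turn.

Every ion undergoes the same operations in the same order as before, so Theorem~\ref{thm:dist} is unaffected. The lives are longer, however, so idling raises the $p$ in Theorem~\ref{thm:thr}. A threshold at fixed noise per time step requires the constant-depth schedule.

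\section{Physical Origin of the Pair Error}

Let a superdense syndrome ion leak from the state $\ket\chi$, miss its first two data gates, and be repumped to a state $\ket\phi$. When the entangling part of a CNOT is skipped, the remaining single-qubit rotations apply $S^{\pm1}$ to the control. The Kraus operator and the ideal operation are
\[
K_\chi=\ket\phi\bra\chi\otimes\mathrm{diag}(1,\alpha,\beta,\alpha\beta),\qquad
U=\sum_{q\in\{0,1\}^2}X^{q_1+q_2}\otimes\ket q\bra q,\qquad\alpha,\beta\in\{\pm i\}.
\]
The coefficient of $I\otimes Z\otimes Z$ in the error $K_\chi U^\dagger$ is
\[
\tfrac18\bigl[(1+\alpha\beta)\langle\chi|\phi\rangle-(\alpha+\beta)\bra\chi X\ket\phi\bigr].
\]
Exactly one of $1+\alpha\beta$ and $\alpha+\beta$ is nonzero, and it has modulus $2$. The squared moduli of the coefficient, summed over a basis of $\chi$, therefore add up to $1/16$. If both qubit levels leak at the same rate, the Pauli-twirled event produces the pair error of Theorem~\ref{thm:sd} with probability $1/16$. A repump that leaves a fixed fraction of the population leaked changes the probability of the event only by a constant factor.

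\section{Leaked Qubits That Depolarize Their Partners}

Suppose now that every CNOT of a faulty life may apply an arbitrary error to the partner, provided the partner stays in its qubit space. A pattern on a life then also includes Pauli errors on its partners after these gates, and Lemma~\ref{lem:pauli} holds with this definition.

Lengthen each ring to $3w$ ions, with two extra ions between consecutive sites. One of the two between sites $w$ and $1$ is the flag, and the other extra ions are \emph{helpers}. The birth circuit now prepares a cat state on $3w-1$ ions. Measuring its helpers in the $X$ basis, with total parity $\nu$, leaves $(1+(-1)^\nu X_f)\ket{0^w}$ on the sites. We record $x_f=f\cdot\mu+\nu$. In the readout, the helpers are prepared in $\ket0$ and treated as additional old ions, with no frame update for them. The proof of Lemma~\ref{lem:step} then applies with the helper entries of $y$ fixed to zero.

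Include the helpers in their cell. Within a ring, one faulty location affects at most three consecutive ions, of which at most one is a site. The rest of the ring is connected, so the argument for Lemma~\ref{lem:cell}(iii) confines the data error to that site. A site ion belongs to both rings of its cell and is itself the affected site in each. Every other location of the cell belongs to only one ring. Damage to a partner in a transfer or a transversal CNOT is an error of the kind covered by Lemma~\ref{lem:cell}(i), again on the ion's own site.

Lemma~\ref{lem:cell} therefore holds, and Theorems~\ref{thm:dist} and~\ref{thm:thr} follow as before, with a different $p_0$. This version uses $6+18+18=42$ CNOTs per hexagon and round.

\end{document}
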